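\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Op}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Recovery of piecewise smooth density and Lam\'e parameters\\ from exterior Cauchy data by a Carleman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya, de Hoop, Katsnelson and Uhlmann showed that, under a convex foliation condition, elastic waves generated and recorded outside a bounded domain in $\R^3$ determine the piecewise smooth density and Lam\'e parameters inside it, away from the set where $c_P=2c_S$. We give a short proof that needs no scattering control, boundary rigidity, tensor tomography or Fourier integral operators. The equations of geometric optics on three $P$ wave fronts are read as a first order system for all three parameters, and a Carleman estimate gives uniqueness for this system. The proof also covers the set $c_P=2c_S$, and only one of the two media needs a foliation.
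\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof that exterior measurements determine a piecewise smooth isotropic elastic medium. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. The elastic wave operator is
\[
\Op=\rho\,\p_t^2-L,\qquad Lu=\dv\sigma(\nabla u),\qquad \sigma(A)=\lambda(\tr A)I+\mu(A+A^T),
\]
where $\rho$ is the density and $\lambda,\mu$ are the Lam\'e parameters. Its wave speeds are $c_P=\sqrt{(\lambda+2\mu)/\rho}$ and $c_S=\sqrt{\mu/\rho}$.

For smooth parameters, Rachele recovered the boundary jets \cite{RachB} and, in the absence of caustics, the speeds \cite{RachS} and the density \cite{RachD}. Under a convex foliation condition, Stefanov, Uhlmann and Vasy recovered the speeds \cite{SUVloc} and Bhattacharyya the density \cite{Bh}. These results on the density require $c_P\ne2c_S$. Zhai \cite{Zhai} removed that restriction by using the transverse ray transform. Recently the smooth static problem was solved with no geometric assumption \cite{OAI,DD}, and so was the dynamic one \cite{DDDZ}. Those three papers do not allow interfaces.

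For piecewise smooth parameters, the speeds were recovered in \cite{CHKU,SUVtr}, and the density by Bhattacharyya, de Hoop, Katsnelson and Uhlmann \cite{BHKU}. Their proof reaches a buried layer by scattering control and obtains the speeds from local boundary rigidity \cite{SUVrig}. It crosses interfaces by means of the full symbol of the reflection operator \cite{BHKUr}. It then extracts a lower order amplitude with Weinstein's symbol calculus, inverts a tensor ray transform \cite{SUVten}, and arrives at a fourth order equation for the density.

We use none of these results. Our starting point is that the jump of the displacement across a $P$ wave front is normal to the front, and that the first transport equation for this jump contains the gradients of the parameters. On three fronts with independent normals, one can solve for $\nabla\lambda,\nabla\mu,\nabla\rho$ in terms of the wave fields. The fields on the fronts are unknown. However, a wave supported behind a front and a matching wave supported ahead of it add up to a smooth solution, and a Carleman estimate controls the difference between these smooth solutions in two media. In this way the three parameters are recovered in a single step. Elliptic unique continuation carries the data through the layers already recovered, so multiple scattering never has to be analyzed.

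Several of the ideas are borrowed. The use of Carleman estimates for coefficient problems goes back to Bukhgeim and Klibanov \cite{BK}. Gluing two waves along a common front, in order to apply that method without interior initial data, is due to Rakesh and Salo \cite{RS}. It was extended to Riemannian backgrounds in \cite{MS}, and to unknown scalar wave speeds, by means of complementary solutions, in \cite{ORS}. See \cite{LMOSZ} for a related problem in elasticity. Our Carleman estimate is of a type known from \cite{IIY,IK}. Moving elastic data inward by unique continuation is also familiar \cite{CHN,CNO}, and Lemma \ref{l:smooth} is a weak form of the jet determination in \cite{RachB,BHKUr}. We prove the versions we need. What appears to be new is the system of Lemma \ref{l:front}, and the resulting proof of the theorem. Apart from textbook facts, the only result we quote is unique continuation for the stationary Lam\'e system with smooth coefficients.

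A \emph{medium} is a triple $m=(\lambda,\mu,\rho)$ of bounded measurable functions on $\R^3$ such that $\mu$, $3\lambda+2\mu$ and $\rho$ have positive lower bounds. It is \emph{piecewise smooth} in an open set if it is smooth off a relatively closed smooth hypersurface $\Gamma$, with all derivatives locally bounded up to $\Gamma$. It then extends smoothly across $\Gamma$ from each side. The components of $\Gamma$ are the \emph{interfaces}. The \emph{exterior measurement operator} $\mathcal F$ sends Cauchy data in $H^1_c(\overline\Omega^c)\oplus L^2_c(\overline\Omega^c)$ to the restriction to $\R\times\overline\Omega^c$ of the solution of $\Op u=0$. A tilde marks the objects that belong to a second medium.

\begin{theorem}\label{t:main}
Let $m$ and $\tilde m$ be piecewise smooth media in $\R^3$, with interfaces $\Gamma,\tilde\Gamma\subset\overline\Omega$, and let $m=\tilde m$ in $\Omega^c$. Suppose that $m$ satisfies the foliation condition of Definition \ref{d:fol}. If $\mathcal F=\tilde{\mathcal F}$, then
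\[
(\lambda,\mu,\rho)=(\tilde\lambda,\tilde\mu,\tilde\rho)\quad\text{in }\Omega .
\]
\end{theorem}

\begin{rem}
This contains \cite[Theorem 1.1]{BHKU}, where both media have a foliation and the set $\{c_P=2c_S\}$ is excluded from the conclusion. We assume no relation between $\Gamma$ and $\tilde\Gamma$. As usual, the values assigned to the parameters on the interfaces are disregarded.
\end{rem}

\begin{rem}
The hypothesis $\mathcal F=\tilde{\mathcal F}$ is the one in \cite[Theorem 1.1]{BHKU}, and we use it as an exact equality for all $t>0$. The authors of \cite{BHKU} also observe that their argument needs only high frequencies and a finite time. These observations are not part of their theorem, and we do not reprove them.
\end{rem}

\subsection*{Weak solutions and transmission conditions}

We regard $L$ as the map $H^1(\R^3)\to H^{-1}(\R^3)$ given by $\langle -Lu,v\rangle=\int\sigma(\nabla u):\nabla v$. This encodes the transmission conditions, namely the continuity of displacement and traction at interfaces. Solutions of $\Op u=F$ are distributions in $t$ with values in $H^1$. A source $F$ that vanishes in the far past has a unique \emph{forward} solution, which also vanishes in the far past. \emph{Backward} solutions are defined by reversing time. Forward solutions have two standard properties.
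\begin{enumerate}
\item[(E1)] If $F\in C^\infty(\R;H^{-1})$, then $u\in C^\infty(\R;H^1)$. If in addition $m$ is smooth in a ball $B$ and $F$ is smooth in $\R\times B$, then $u$ is smooth in $\R\times B$.
\item[(E2)] Supports spread with speed at most $c_P$. In particular, let $m$ be smooth in $B$, let $u$ be smooth and supported in $\R\times B$, and let $\psi\in C^\infty(B)$ satisfy $c_P|\nabla\psi|=1$. If $F=0$ for $t<\psi(x)$, then $u=0$ for $t<\psi(x)$.
\end{enumerate}
The first follows from the energy estimate and elliptic regularity. For the second, the energy density $e=\frac12(\rho|\p_tu|^2+\sigma(\nabla u):\nabla u)$ satisfies $|\sigma(\nabla u)\nu\cdot\p_tu|\le c_P|\nu|\,e$, so the energy in $\{x:\psi(x)>t\}$ cannot increase. Both properties hold equally on a half line $t<t_0$.

\section{Geometric setting and notation}

\subsection*{Rays and convexity}

A $P$ ray or $S$ ray is a unit speed geodesic of $g_P=c_P^{-2}dx^2$ or $g_S=c_S^{-2}dx^2$. Let $m$ and $h$ be smooth near $x_0$, with $h(x_0)=0$ and $dh(x_0)\ne0$. The set $\{h\ge0\}$ is \emph{strictly convex at $x_0$} if the Hessians of $h$ in $g_P$ and in $g_S$ are negative definite on $\ker dh(x_0)$. In that case a ray $\gamma$ that leaves $x_0$ with $dh(\dot\gamma(0))\le0$ lies in $\{h<0\}$ for small $t>0$.

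\subsection*{Foliation condition}

\begin{definition}\label{d:fol}
The medium $m$ satisfies the \emph{foliation condition} if there is a continuous function $\kappa:\overline\Omega\to[0,q_*]$ with the following properties.
\begin{enumerate}[(i)]
\item $\kappa^{-1}(0)=\p\Omega$, and $\kappa^{-1}(q_*)$ has measure zero.
\item Each interface of $m$ lies in a level set of $\kappa$.
\item For $q<q_*$, the level set $\Sigma_q=\kappa^{-1}(q)$ is a smooth hypersurface with $\Omega_q=\{\kappa>q\}$ on one side of it. The set $\overline\Omega_q$ is strictly convex at each point of $\Sigma_q$, the speeds being extended from $\Omega_q$.
\end{enumerate}
\end{definition}

An extended convex foliation in the sense of \cite{BHKU} has these properties. Convexity is meant there in the strict sense, as required by \cite{SUVrig}. The function $\kappa$ is only said there to be upper semicontinuous, but each leaf $\Sigma_q$ is the boundary of $\Omega_q$. Hence $\Omega_q$ is open, and $\kappa$ is continuous once any values skipped at an interface are deleted. We do not need the further condition in \cite{BHKU} on the sign of the jumps of the speeds.

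\subsection*{Progressing waves}

We recall the classical ray expansion \cite{KK}. Let $m$ be smooth in a ball $B$, and let $c$ be $c_P$ or $c_S$. A \emph{phase} is a smooth solution of $c|\nabla\psi|=1$. Put $p=\nabla\psi$. The integral curves of $c^2p$ are rays, and $\psi$ measures time along them. For a vector field $a(x)$ and a scalar $g=g(t-\psi)$,
\begin{equation}\label{e:conj}
\Op(ga)=g''Q_0a+g'Q_1a-gLa,
\end{equation}
where
\[
Q_0a=(\rho-\mu|p|^2)a-(\lambda+\mu)(a\cdot p)p,\qquad
Q_1a=\sigma(\nabla a)p+\dv\sigma(a\otimes p).
\]
A \emph{$P$ wave} or \emph{$S$ wave} is a phase together with smooth amplitudes $a_0,a_1,\dots$ such that
\begin{equation}\label{e:wkb}
Q_0a_k+Q_1a_{k-1}-La_{k-2}=0\quad(k\ge0),\qquad a_{-1}=a_{-2}=0 .
\end{equation}
Let $\pi$ be the orthogonal projection onto $\ker Q_0$, which is $\R p$ for $P$ waves and $p^\perp$ for $S$ waves. Up to terms of order zero,
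\[
Q_1a=2\mu(p\cdot\nabla)a+(\lambda+\mu)\bigl(p\dv a+\nabla(p\cdot a)\bigr),
\]
so $\pi Q_1$ acts on sections of $\ker Q_0$ as $2\rho c^2\,p\cdot\nabla$ plus a term of order zero. Thus \eqref{e:wkb} expresses $(1-\pi)a_k$ through the earlier amplitudes, and gives a linear ordinary differential equation for $\pi a_k$ along the rays. The \emph{free components} $\pi a_k$ may therefore be prescribed on a surface transversal to the rays, and they determine the amplitudes. We always take them supported in one small patch, so that all the $a_k$ are supported in a thin tube of rays.

All waves will be used in a small ball $B$ around a point $x_0$, for times $|t|<2T$, and will pass near $x_0$ at time $0$. We take $T$ so small that no caustics form and no solution reaches $\p B$. This is possible because the initial data of our phases have second derivatives bounded independently of $T$.

Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ near $0$, let $0<\eps\ll T$, and let $H$ be the Heaviside function. As in Borel's lemma, put
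\[
V=\sum_{k\ge0}\zeta\Bigl(\frac{t-\psi}{\eps_k}\Bigr)\frac{(t-\psi)^k}{k!}\,a_k,\qquad V^\pm=H\bigl(\pm(t-\psi)\bigr)V,
\]
where $\eps_k\le\eps$ tends to zero so fast that $V$ is smooth. When several waves are in play we use the same $\eps_k$ for all of them. By \eqref{e:conj} and \eqref{e:wkb}, $\Op V$ vanishes to infinite order on the front $t=\psi$, and $\Op V^\pm=H(\pm(t-\psi))\Op V$ is smooth.

Let $\chi(t)$ be smooth, equal to $0$ for $t\le-T$ and to $1$ for $t\ge-T+\eps$. By (E1), the forward solution with source $[\Op,\chi]V^+$ is
\begin{equation}\label{e:launch}
u^+=\chi V^++r^+\quad(t<2T),\qquad r^+\text{ smooth},
\end{equation}
since $\Op r^+=-\chi\Op V^+$. For a $P$ wave whose phase is defined on all of $B$, (E2) shows that $r^+=0$ for $t<\psi$.

\section{A Carleman estimate for the elastic operator}\label{s:carleman}

We state here the analytic tool of the paper. The proofs use only integration by parts and are given in Appendix \ref{a:carleman}. We write $J^kw$ for the list of derivatives of $w$ of order at most $k$, and $J^k_xw$ if only spatial derivatives are included.

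Throughout this section $m$ is smooth near $x_0$, and $\{h\ge0\}$ is strictly convex at $x_0$. Given a smooth function $\psi$ with $\psi(x_0)=0$, and numbers $\delta,N>0$, put
\[
\theta=-h-\delta|x-x_0|^2,\qquad \Theta=\theta+\tfrac N2\theta^2,\qquad \phi=\Theta(x)-\delta\,(t-\psi(x))^2 .
\]
Let $B_r=\{|x-x_0|<r\}$ and $U_r=\{x\in B_r,\ |t-\psi(x)|<r\}$, and define
\[
\|w\|^2=\int_{U_r}e^{2\tau\phi}|w|^2\,dt\,dx,\qquad \|Y\|_*^2=\int_{B_r}e^{2\tau\Theta}|Y|^2\,dx .
\]

\begin{prop}\label{p:carleman}
For each sufficiently small $\delta$ there is a constant $C$, independent of $N$, $r$ and $\tau$, such that
\[
\|J^2_xw\|^2\le\frac CN\,\|J^1_x\Op w\|^2,\qquad w\in C_c^\infty(U_r;\R^3),
\]
whenever $N$ is large, $r\le r(N)$ and $\tau\ge\tau(N)$.
\end{prop}

The small constant $C/N$ gives unique continuation for elastic waves coupled to a first order system.

\begin{cor}\label{c:ucp}
Let $\psi_1,\psi_2,\psi_3$ be smooth and vanish at $x_0$. Let $Y(x)$ and $w_j(t,x)$, $j=1,2,3$, be smooth vector valued functions near $x_0$ and $(0,x_0)$ that vanish where $h<0$. Suppose that
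\begin{align}
|J^1_x\Op\p_t^kw_j(t,x)|&\le C|J^1Y(x)|,\qquad 0\le k\le3,\quad 1\le j\le 3,\label{e:h1}\\
|\nabla Y(x)|&\le C|Y(x)|+C\sum_j|(J^2w_j)(\psi_j(x),x)| .\label{e:h2}
\end{align}
Then $Y=0$ near $x_0$.
\end{cor}

\section{Recovery of the parameters}

\subsubsection*{Outline of the proof of Theorem \ref{t:main}}

We follow the foliation down to a first point $x_0$ near which the media differ. Lemma \ref{l:move} brings the sources and receivers up to $x_0$, and allows us to assume that $m$ is smooth there. Then $m$ reflects no waves near $x_0$. Hence neither does $\tilde m$, and so $\tilde m$ is smooth too (Lemma \ref{l:smooth}). Lemmas \ref{l:pair} and \ref{l:front} then produce functions $w_j$ and $Y$ to which Corollary \ref{c:ucp} applies.

\subsection{Preliminary results}

\subsubsection{Moving the measurements inward}

For $s>0$ the operator $A_s=s^2\rho-L:H^1\to H^{-1}$ is symmetric and, by Korn's inequality, invertible. Let $R_s$ be its inverse. For an open set $E$, let $H^{-1}_E$ consist of those $F\in H^{-1}$ that annihilate every $g\in H^1$ with $g|_E=0$.

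\begin{definition}
Two media are \emph{indistinguishable from $E$} if they are equal on $E$, and $R_sF=\tilde R_sF$ on $E$ for all $s>0$ and $F\in H^{-1}_E$.
\end{definition}

In that case a source $F$ with compact support in $\R\times E$ has forward solutions that agree on $\R\times E$, because their Laplace transforms are $R_s\hat F(s)$ and $\tilde R_s\hat F(s)$. By time reversal the same holds for backward solutions.

We quote the following theorem \cite{Weck,DR}: \emph{if $m$ is smooth in a connected open set, then a solution of $A_sg=0$ there that vanishes on a nonempty open subset vanishes identically.} It extends at once to piecewise smooth $m$. Indeed, suppose that $g$ vanishes on one side of an interface in a small ball. Then $g$ also solves, in the whole ball, the equation whose coefficients are extended smoothly from the other side.

\begin{lemma}\label{l:move}
\begin{enumerate}[(a)]
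\item Let $m,\tilde m$ be as in Theorem \ref{t:main}, with $\mathcal F=\tilde{\mathcal F}$. Suppose that they are equal on an open set $E\supset\overline\Omega^c$, each component of which meets $\overline\Omega^c$. Then they are indistinguishable from $E$.
\item Two media that are indistinguishable from an open set $E$ remain so if both are changed in the same way inside $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $D=R_s-\tilde R_s$. For every $F\in H^{-1}$ we have $A_sDF=0$ in $E$. By unique continuation, $DF$ vanishes on $E$ as soon as it vanishes on $\overline\Omega^c$.

If $F'\in C_c^\infty(\overline\Omega^c)$, then $R_sF'$ is the Laplace transform of the solution with Cauchy data $(0,F'/\rho)$. So $DF'$ vanishes on $\overline\Omega^c$, and hence on $E$. For $F\in H^{-1}_E$, symmetry now gives $\langle F',DF\rangle=\langle F,DF'\rangle=0$. Thus $DF$ vanishes on $\overline\Omega^c$, and hence on $E$.

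(b) The change replaces $A_s,\tilde A_s$ by $A_s-K,\tilde A_s-K$, where $Ku$ lies in $H^{-1}_E$ and depends only on $u|_E$. Suppose that $(A_s-K)u=F\in H^{-1}_E$. Then $u=R_s(F+Ku)$, so $\tilde u=\tilde R_s(F+Ku)$ equals $u$ on $E$. Therefore $K\tilde u=Ku$, and $(\tilde A_s-K)\tilde u=F$.
\end{proof}

The proof of (a) is unchanged if $\overline\Omega^c$ is replaced by its intersection with an open neighborhood of $\overline\Omega$. So it is enough to have sources and receivers close to $\p\Omega$.

From now on we work under the following local hypothesis at a point $x_0$.
\begin{enumerate}
\item[(H)] Near $x_0$, the medium $m$ is smooth and $\tilde m$ is piecewise smooth. The set $\{h\ge0\}$ is strictly convex at $x_0$ for $m$. The media are indistinguishable from an open set $E$ that contains $B\cap\{h<0\}$ for some ball $B$ around $x_0$.
\end{enumerate}

\subsubsection{Absence of an interface}

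\begin{lemma}\label{l:smooth}
Under \textup{(H)}, the medium $\tilde m$ is smooth near $x_0$.
\end{lemma}

The proof compares reflections at nearly normal incidence. It is given in Appendix \ref{a:interface}.

\subsubsection{Smooth solutions attached to a wave front}

Call a smooth function $v(t,x)$ \emph{attached} to a $P$ wave $(\psi,a_k)$ if, on the region considered, $a_0$ is a positive multiple of $\nabla\psi$ and
\[
v(\psi(x),x)=a_0(x),\qquad \p_tv(\psi(x),x)=a_1(x).
\]

\begin{lemma}\label{l:pair}
Assume \textup{(H)}. For every $b$ in a nonempty open set of unit vectors there are smooth solutions of $\Op v=0$ and $\tilde\Op\tilde v=0$ near $(0,x_0)$, attached to $P$ waves $(\psi,a_k)$ of $m$ and $(\tilde\psi,\tilde a_k)$ of $\tilde m$, such that $\psi(x_0)=0$, the vector $a_0(x_0)$ has direction $b$, and
\[
\psi=\tilde\psi,\qquad v=\tilde v\qquad\text{where }h<0 .
\]
\end{lemma}

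\begin{proof}
By Lemma \ref{l:smooth} we may assume that both media are smooth in $B$. Let $\gamma$ be the $P$ ray of $m$ that passes through $x_0$ at time $0$ with direction $b$. Let $\tilde\gamma$ be the $P$ ray of $\tilde m$ with the same position and direction as $\gamma$ at time $-T$. We require that
\begin{equation}\label{e:good}
\gamma(-T),\ \gamma(T),\ \tilde\gamma(T)\in\{h<0\}.
\end{equation}
This is an open condition on $b$. It holds when $b$ is tangent to $\{h=0\}$, because then $\gamma(t)\in\{h<0\}$ for $0<|t|\le T$, and so $\tilde\gamma=\gamma$.

Let $\Pi$ be the plane through $\gamma(-T)$ orthogonal to $\gamma$. Let $\psi,\tilde\psi$ be the $P$ phases that equal $-T$ on $\Pi$ and increase along $\gamma,\tilde\gamma$. They exist on all of $B$ if $B$ is small. We have $\psi(x_0)=0$, and $\nabla\psi(x_0)$ has direction $b$. In both media prescribe on $\Pi$ the free components $a_0=\alpha\nabla\psi$ and $\pi a_k=0$ for $k\ge1$, where $\alpha\ge0$ is a bump function that is positive at $\gamma(-T)$. The transport equation for $a_0$ is scalar, linear and homogeneous. So $a_0,\tilde a_0$ are nonnegative multiples of $\nabla\psi,\nabla\tilde\psi$, and $a_0(x_0)\ne0$.

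Take $\eps$ and the support of $\alpha$ small. By \eqref{e:good}, $V(t,\cdot)$ and $\tilde V(t,\cdot)$ are then supported in $\{h<0\}$ for $|t\pm T|\le\eps$. Near $\gamma(-T)$ the media are equal, so the two waves coincide there. Hence $[\Op,\chi]V^+=[\tilde\Op,\chi]\tilde V^+$, and the forward solutions \eqref{e:launch} satisfy $u^+=\tilde u^+$ in $\R\times E$.

Fix $x\in B$ with $h(x)<0$. On the interval $(-T+\eps,2T)$, the function $u^+(\cdot,x)$ is smooth except at $t=\psi(x)$, where its $k$th derivative jumps by $a_k(x)$. The corresponding statement holds for $\tilde u^+$. So if either function has a singularity in this interval, then
\begin{equation}\label{e:match}
\psi(x)=\tilde\psi(x),\qquad a_k(x)=\tilde a_k(x)\quad\text{for all }k .
\end{equation}
In particular \eqref{e:match} holds near $x_0$ in $\{h<0\}$, and $\tilde a_0(x_0)=a_0(x_0)\ne0$. It also holds whenever $V(t,x)$ or $\tilde V(t,x)$ is nonzero for some $t$ with $|t-T|\le\eps$. Therefore $V^-=\tilde V^-$ for $|t-T|\le\eps$.

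It follows that $[\Op,\chi(-t)]V^-=[\tilde\Op,\chi(-t)]\tilde V^-$. The backward solutions $u^-,\tilde u^-$ with this common source agree in $\R\times E$. By the time reverse of \eqref{e:launch}, $u^-=\chi(-t)V^-+r^-$, where $r^-$ is smooth and vanishes for $t>\psi$. Near $(0,x_0)$ put
\[
v=u^++u^-=V+r^++r^-,\qquad \tilde v=\tilde u^++\tilde u^-=\tilde V+\tilde r^++\tilde r^- .
\]
These are smooth solutions, and they agree where $h<0$. Each remainder is smooth and vanishes on one side of its front, so it vanishes to infinite order on that front. Hence $v$ and $\tilde v$ are attached to the two waves.
\end{proof}

\subsubsection{A first order system for the parameters}

\begin{lemma}\label{l:front}
Let $m$ be smooth. For $j=1,2,3$ let $v_j$ be attached to a $P$ wave with phase $\psi_j$, and suppose that the three leading amplitudes are linearly independent. Put $\mathcal J_j(x)=(J^2v_j)(\psi_j(x),x)$. Then
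\begin{equation}\label{e:system}
(\nabla m,\nabla^2m,\nabla\psi_1,\nabla\psi_2,\nabla\psi_3)=\Phi(m,\mathcal J_1,\mathcal J_2,\mathcal J_3),
\end{equation}
where $\Phi$ is a smooth map on an open set, the same for all media and all such waves.
\end{lemma}

\begin{proof}
Consider one of the waves, and write $c=c_P$, $A=|a_0|$ and $b=a_0/A$. Then
\begin{equation}\label{e:p}
p=\nabla\psi=\frac bc,\qquad \sigma(a_0\otimes p)=A\Bigl(\frac\lambda c\,I+2\frac\mu c\,b\otimes b\Bigr).
\end{equation}
The equations $\curl p=0$ and $Q_0a_1+Q_1a_0=0$ become
\begin{align}
\nabla\frac1c\times b&=-\frac1c\curl b,\label{e:A}\\
\nabla\frac\lambda c+2\Bigl(b\cdot\nabla\frac\mu c\Bigr)b&=-\frac1A\Bigl(Q_0a_1+\sigma(\nabla a_0)p+\frac\lambda c\nabla A+2\frac\mu c\dv(A\,b\otimes b)\Bigr).\label{e:B}
\end{align}
The right sides contain no derivative of $m$. They are smooth functions of $m$, $a_0$, $\nabla a_0$ and $a_1$. On the front we have $a_0=v$, $a_1=\p_tv$ and $\nabla a_0=\nabla v+\p_tv\otimes p$. By \eqref{e:p}, the right sides are therefore smooth functions of $m$ and of $J^1v$ on the front.

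For the three waves together, \eqref{e:A} and \eqref{e:B} form a linear system for $X_1=\nabla(1/c)$, $X_2=\nabla(\lambda/c)$ and $X_3=\nabla(\mu/c)$. Its matrix $M$ depends only on $b_1,b_2,b_3$, and it is injective. Indeed, suppose that $X_1\times b_j=0$ and $X_2+2(b_j\cdot X_3)b_j=0$ for all $j$. Then $X_1$ and $X_2$ are parallel to every $b_j$, so they vanish. It follows that $b_j\cdot X_3=0$ for every $j$, so $X_3=0$.

Apply the left inverse $(M^TM)^{-1}M^T$. Since $\rho=(\lambda+2\mu)/c^2$, the quantities $1/c$, $\lambda/c$, $\mu/c$ are smooth coordinates on the space of parameters. Thus $\nabla m$ is a smooth function of $m$ and of the $J^1v_j$ on the fronts. Differentiating this identity once, and using \eqref{e:p} for $\nabla\psi_j$, gives \eqref{e:system}.
\end{proof}

\subsection{Local uniqueness and proof of Theorem \ref{t:main}}

\begin{prop}\label{p:local}
Under \textup{(H)}, $m=\tilde m$ near $x_0$.
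\end{prop}

\begin{proof}
By Lemma \ref{l:smooth}, both media are smooth near $x_0$. Apply Lemma \ref{l:pair} to three linearly independent directions, and put
\[
f=m-\tilde m,\qquad \eta_j=\psi_j-\tilde\psi_j,\qquad w_j=v_j-\tilde v_j,\qquad Y=(f,\nabla f,\eta_1,\eta_2,\eta_3).
\]
These functions vanish where $h<0$. We have $\Op w_j=(\tilde\Op-\Op)\tilde v_j$, and the right side is linear in $(f,\nabla f)$ with smooth coefficients. This gives \eqref{e:h1}.

Both media satisfy \eqref{e:system} near $x_0$. By continuity from $\{h<0\}$, the arguments of $\Phi$ for the two media agree at $x_0$. Since $\Phi$ is locally Lipschitz,
\[
|\nabla Y|\le C|f|+C\sum_j|\mathcal J_j-\tilde{\mathcal J}_j| .
\]
Since $\tilde v_j$ is smooth, $|\mathcal J_j-\tilde{\mathcal J}_j|\le|(J^2w_j)(\psi_j(x),x)|+C|\eta_j|$. This gives \eqref{e:h2}, and Corollary \ref{c:ucp} shows that $f=0$ near $x_0$.
\end{proof}

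\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $m\ne\tilde m$. Let $E$ be the union of those components of $\R^3\setminus\operatorname{supp}(m-\tilde m)$ that meet $\overline\Omega^c$. By Lemma \ref{l:move}(a), the media are indistinguishable from $E$. The set $S=\R^3\setminus E\subset\overline\Omega$ is compact and has positive measure. So $\kappa$ attains a minimum $q<q_*$ on $S$, at some point $x_0$. In a small ball $B$ around $x_0$ write $\overline\Omega_q=\{h\ge0\}$. Then $B\cap\{h<0\}\subset E$.

The interfaces of $m$ lie in level sets of $\kappa$. Hence $m|_{B\cap\Omega_q}$ has a smooth extension to $B$, if $B$ is small. On $B\cap\{h<0\}$ replace both media by this extension. This does not change $m-\tilde m$, and by Lemma \ref{l:move}(b) the media remain indistinguishable from $E$. Now $m$ is smooth in $B$, while $\tilde m$ is smooth, with locally bounded derivatives, off $\Sigma_q\cup\tilde\Gamma$.

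At each point of $B\cap\Sigma_q\setminus\tilde\Gamma$, hypothesis (H) holds with $\Sigma_q$ as the interface of $\tilde m$. By Proposition \ref{p:local}, $\tilde m=m$ near these points. Therefore $\tilde m$ is piecewise smooth in $B$ with $\tilde\Gamma$ as its only interface, and (H) holds at $x_0$ as well. So $m=\tilde m$ in a ball around $x_0$. This ball meets $E$, hence it lies in $E$, which contradicts $x_0\in S$.
\end{proof}

\section{Conclusion}

The density does not affect the rays once the speeds are fixed, and earlier proofs under a foliation condition found it in a ray integral of a lower order amplitude. The equations \eqref{e:A} and \eqref{e:B} hold pointwise and treat the three parameters alike. They can be solved for every value of $c_P/c_S$, so no gauge freedom and no exceptional set appear. Convexity is needed only to bring short rays back to the known region and to provide a Carleman weight. The price is that unique continuation uses the exact data. The proof gives neither a reconstruction from singularities nor a stability estimate.

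\appendix

\section{Proofs of the results in Section \ref{s:carleman}}\label{a:carleman}

Constants $C$ do not depend on $N$, $r$ or $\tau$.

\begin{proof}[Proof of Proposition \ref{p:carleman}]
\emph{The scalar estimate.} Let $c$ be $c_P$ or $c_S$, and put $g=c^{-2}dx^2$ and $G=g-dt^2$. Let $D$, $D^2$ and $\Box$ be the gradient, Hessian and Laplace--Beltrami operator of $G$. By strict convexity there are $\beta,N_0>0$ such that $-\nabla_g^2h+N_0\,dh^2\ge3\beta g$ at $x_0$. At $(0,x_0)$ we have $d\phi=-dh$ and $D^2\phi=-\nabla^2_gh+N\,dh^2+O(\delta)$, with an error independent of $N$. For small $\delta$ and $N\ge 2N_0$ it follows that, at this point,
\begin{equation}\label{e:pos}
D^2\phi-\beta G\ge\frac\beta2(g+dt^2),\qquad (D^2\phi+\beta G)(D\phi,D\phi)\ge\frac N2|dh|_g^4 .
\end{equation}
Choose $r(N)$ so that these inequalities hold on $U_r$ with half the constants, and so that $|d\phi+dh(x_0)|\le\frac12|dh(x_0)|$ there.

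For a real function $y\in C_c^\infty(U_r)$ put $u=e^{\tau\phi}y$. Then $e^{\tau\phi}\Box y=\mathsf Su+\mathsf Au$, where
\[
\mathsf Su=\Box u+\tau^2G(D\phi,D\phi)u,\qquad \mathsf Au=-2\tau G(D\phi,Du)-\tau(\Box\phi)u .
\]
Integration by parts with the volume form of $G$ gives
\begin{align*}
2\int\mathsf Su\,\mathsf Au&=4\tau\int D^2\phi(Du,Du)+4\tau^3\int D^2\phi(D\phi,D\phi)u^2-\tau\int(\Box^2\phi)u^2,\\
\int u\,\mathsf Su&=-\int G(Du,Du)+\tau^2\int G(D\phi,D\phi)u^2 .
\end{align*}
Since $(\mathsf Su+\mathsf Au)^2\ge2\,\mathsf Su\,\mathsf Au+4\beta\tau u\,\mathsf Su-4\beta^2\tau^2u^2$, we obtain
\[
\int(e^{\tau\phi}\Box y)^2\ge4\tau\int(D^2\phi-\beta G)(Du,Du)+4\tau^3\int(D^2\phi+\beta G)(D\phi,D\phi)u^2-C_N\tau^2\int u^2 ,
\]
where $C_N$ may depend on $N$. The operators $-\Box$ and $\p_t^2-c^2\Delta$ differ by first order terms. So \eqref{e:pos} yields, for $\tau\ge\tau(N)$,
\begin{equation}\label{e:scalar}
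\tau\|\nabla_{t,x}y\|^2+N\tau^3\|y\|^2\le C\|(\p_t^2-c^2\Delta)y\|^2 .
\end{equation}

\emph{Two elementary inequalities.} For the same $y$ and $\tau$,
\begin{equation}\label{e:elem}
\tau\|y\|\le C\|\nabla y\|,\qquad \|J_x^2y\|\le C\bigl(\|\Delta y\|+\tau^2\|y\|\bigr),
\end{equation}
where $\nabla$ is the spatial gradient. For the first, integrate the derivative of $e^{2\tau\phi}y^2$ in the direction $-\nabla h(x_0)$, along which $\phi$ increases at a rate bounded below. The same proof works for the norm $\|\cdot\|_*$. For the second, use the unweighted relations $\|\nabla^2u\|_{L^2}=\|\Delta u\|_{L^2}$ and $\|\nabla u\|_{L^2}^2\le\|u\|_{L^2}\|\Delta u\|_{L^2}$, together with
\[
|e^{\tau\phi}\nabla^2y-\nabla^2u|\le C(\tau|\nabla u|+\tau^2|u|).
\]

\emph{The system.} Put $d=\dv w$, $\varpi=\curl w$ and $\mathcal R=\|J^1_x\Op w\|^2+\|J^2_xw\|^2$. We have
\[
\rho^{-1}\Op w=(\p_t^2-c_S^2\Delta)w-(c_P^2-c_S^2)\nabla d+\ell(x)\nabla w,
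\]
with $\ell$ smooth. Taking the divergence and the curl shows that $(\p_t^2-c_P^2\Delta)d$ and $(\p_t^2-c_S^2\Delta)\varpi$ are bounded pointwise by $C(|J_x^1\Op w|+|J^2_xw|)$. By \eqref{e:scalar},
\[
\|\nabla d\|^2+\|\nabla\varpi\|^2\le C\mathcal R/\tau .
\]
Next apply \eqref{e:scalar} to $w$, and the first inequality in \eqref{e:elem} to $\Op w$ and $\nabla w$:
\[
N\tau^3\|w\|^2\le C\bigl(\|\Op w\|^2+\|\nabla w\|^2+\|\nabla d\|^2\bigr)\le C\mathcal R/\tau .
\]
Since $\Delta w=\nabla d-\curl\varpi$, the second inequality in \eqref{e:elem} gives $\|J_x^2w\|^2\le C(\tau^{-1}+N^{-1})\mathcal R$. For large $N$ and $\tau\ge\max(N,\tau(N))$, the term $\|J^2_xw\|^2$ in $\mathcal R$ is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ucp}]
Let $\phi_j$ and $\|\cdot\|_j$ be the weight and the norm built from $\psi_j$. We use the same $\delta,N,r$ for all $j$, and take $r$ so small that $N|\theta|\le1$ on $B_r$. Where $h\ge0$ we then have
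\[
\Theta\le\frac\theta2\le-\frac\delta2|x-x_0|^2 .
\]
So on the supports of $Y$ and $w_j$, the weights $\Theta$ and $\phi_j$ are negative except at $x_0$ and $(0,x_0)$. Multiply by cutoffs equal to $1$ near these points. Proposition \ref{p:carleman} then applies to $\p_t^kw_j$, and \eqref{e:elem} to $Y$, up to errors $O(e^{-\eps\tau})$. Here $\eps>0$ and the implied constants may depend on $N$ and $r$.

For $\tau\ge1$, a function of one variable satisfies $|g(0)|^2\le C\tau^{1/2}\int_{|s|<\tau^{-1/2}}(|g|^2+|g'|^2)\,ds$. Apply this to $J^2w_j$ with $s=t-\psi_j(x)$, noting that $e^{-2\tau\delta s^2}\ge e^{-2\delta}$ on the interval of integration. Together with Proposition \ref{p:carleman} and \eqref{e:h1}, this gives for large $\tau$
\begin{align*}
\bigl\|(J^2w_j)|_{t=\psi_j}\bigr\|_*^2&\le C\tau^{1/2}\sum_{k\le3}\|J^2_x\p_t^kw_j\|_j^2\\
&\le\frac{C\tau^{1/2}}N\|J^1Y\|_j^2+O(e^{-\eps\tau})\le\frac CN\|J^1Y\|_*^2+O(e^{-\eps\tau}).
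\end{align*}
The last step uses that $Y$ does not depend on $t$ and that $\int e^{-2\tau\delta s^2}ds=C\tau^{-1/2}$. By \eqref{e:h2} and the first inequality in \eqref{e:elem},
\[
\|J^1Y\|_*^2\le C(N^{-1}+\tau^{-2})\|J^1Y\|_*^2+O(e^{-\eps\tau}).
\]
Fix a large $N$. Then $\|Y\|_*^2=O(e^{-\eps\tau})$ as $\tau\to\infty$. Hence $Y=0$ on the part of $B_r$ where $2\Theta>-\eps$, which is a neighborhood of $x_0$.
\end{proof}

\section{Progressing waves at an interface}\label{a:interface}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
We may assume that $x_0$ lies on the interface $\tilde\Gamma$ of $\tilde m$. Let $z$ be the signed distance to $\tilde\Gamma$ and put $n=\nabla z$, with the sign chosen so that $n\cdot\nabla h\ge0$ at $x_0$. Let $m_\pm$ be smooth extensions to $B$ of $\tilde m|_{\{\pm z>0\}}$. We show that $m_+-m_-$ vanishes to infinite order on a small open patch $Z\subset\tilde\Gamma$ around $x_0$.

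Let $\gamma_P,\gamma_S$ be the rays of $m$ that pass through $x_0$ at time $0$ with direction $n$. For $0<t\le2T$ they lie in $\{z>0\}$. For $-2T\le t<0$ they lie in $\{z<0\}\cap\{h<0\}$, by strict convexity and the choice of $n$. On this set $m=m_-$, so for $t\le0$ they are also rays of $m_-$.

\emph{Step 1: reflected and transmitted waves.} Let $\xi\in\R^3$ be small. For each of $m_\pm$ and each speed there are two phases equal to $\xi\cdot(x-x_0)$ on $\tilde\Gamma$. Call the one with $\p_n\psi>0$ \emph{advancing}, and the other \emph{receding}. As incident wave take any advancing $P$ or $S$ wave of $m_-$ whose free components on $\tilde\Gamma$ are supported in a compact subset of $Z$. We look for two reflected waves (receding $P$ and $S$ waves of $m_-$) and two transmitted waves (advancing $P$ and $S$ waves of $m_+$). For each $k$ we require that, on $\tilde\Gamma$, the sums
\begin{equation}\label{e:trans}
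\sum a_k,\qquad \sum\bigl(\sigma(a_k\otimes p)-\sigma(\nabla a_{k-1})\bigr)n
\end{equation}
over the three waves of $m_-$ equal those over the two waves of $m_+$.

Given the earlier amplitudes, this is a $6\times6$ linear system for the new free components. Suppose that $\xi=0$. The free components of the reflected waves then add up to an arbitrary vector $a^r\in\R^3$, and those of the transmitted waves to an arbitrary vector $a^t$. The matrix of the system is
\[
(a^r,a^t)\mapsto(a^t-a^r,\ I_+a^t+I_-a^r),\qquad I_\pm=\rho_\pm\bigl(c_{P,\pm}\,n\otimes n+c_{S,\pm}(I-n\otimes n)\bigr).
\]
It is invertible because $I_++I_-$ is positive definite. So the four waves exist for all small $\xi$.

\emph{Step 2: the reflected waves vanish.} Let $W$ be the sum of the functions $V^+$ of the incident and reflected waves in $z<0$, and of the transmitted waves in $z>0$. By \eqref{e:trans}, the jumps of $W$ and of its traction across $\R\times\tilde\Gamma$ are smooth functions supported near $(0,x_0)$. Remove the first jump by subtracting from $W$ a piecewise smooth function supported near $(0,x_0)$. Then $W$ is a distribution in $t$ with values in $H^1$, and $\tilde\Op W\in C^\infty((-2T,2T);H^{-1})$. By (E1), the forward solution in $\tilde m$ with source $F=[\tilde\Op,\chi]W$ differs from $\chi W$ by a function that is smooth in $t$.

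Take $Z$, $\xi$ and $\eps$ small, and let $\gamma$ be $\gamma_P$ or $\gamma_S$ according to the type of the incident wave. For $t$ near $-T$ only the incident wave is present, so $F$ is supported near $(-T,\gamma(-T))$, inside $\R\times E$. For $t$ near $T$, the part of $W$ in $z<0$ consists of the two reflected waves. They are supported near the distinct points $\gamma_P(-T),\gamma_S(-T)\in E$.

Near $\gamma(-T)$ the incident wave is also a wave of the smooth medium $m$. Continue it along $\gamma$ as a wave of $m$. By \eqref{e:launch}, for $t$ near $T$ the forward solution in $m$ with source $F$ is smooth outside a small neighborhood of $\gamma(T)\in\{z>0\}$. The two forward solutions agree in $\R\times E$. Hence all amplitudes of the reflected waves vanish where their phases are close to $T$. By the transport equations they vanish identically.

\emph{Step 3: no reflection forces equal jets.} To each wave associate a function
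\[
u\sim e^{i\omega\psi}\sum_k(-i\omega)^{-k}a_k,\qquad \omega\to\infty,
\]
and write $\equiv$ for equality modulo $O(\omega^{-\infty})$. By \eqref{e:conj} and \eqref{e:wkb}, $(L+\omega^2\rho)u\equiv0$ in the corresponding medium. Let $u$ come from the incident wave, and let $u^t$ be the sum for the transmitted waves. By \eqref{e:trans} and Step 2,
\[
u\equiv u^t,\qquad \sigma_-(\nabla u)n\equiv\sigma_+(\nabla u^t)n\qquad\text{on }\tilde\Gamma .
\]
Let $u'$ come from any advancing wave $(\psi',a_k')$ of $m_+$ with $\psi'=-\xi\cdot(x-x_0)$ on $\tilde\Gamma$ and with free components compactly supported in $Z$. Define
\[
\mathcal B_\pm(u,u')=\int_{z>0}\zeta(z/\eps)\bigl(\sigma_\pm(\nabla u):\nabla u'-\omega^2\rho_\pm\,u\cdot u'\bigr)dx ,
\]
with $\eps$ so small that the integrands are supported over $Z$. The phase in each product of $u$ or $u^t$ with $u'$ has positive $z$ derivative. So terms in which the cutoff is differentiated are $O(\omega^{-\infty})$, and Green's formula gives
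\begin{align*}
\mathcal B_-(u,u')&\equiv-\int_{\tilde\Gamma}\sigma_-(\nabla u)n\cdot u'\equiv-\int_{\tilde\Gamma}\sigma_+(\nabla u^t)n\cdot u'\equiv\mathcal B_+(u^t,u')\\
&\equiv-\int_{\tilde\Gamma}u^t\cdot\sigma_+(\nabla u')n\equiv-\int_{\tilde\Gamma}u\cdot\sigma_+(\nabla u')n\equiv\mathcal B_+(u,u').
\end{align*}

Suppose that $m_+-m_-=z^k(\hat\lambda,\hat\mu,\hat\rho)$ near $Z$, with $\hat\lambda,\hat\mu,\hat\rho$ smooth. This is trivially true for $k=0$. Let $\hat\sigma$ be formed from $\hat\lambda,\hat\mu$. On $\tilde\Gamma$ we have $\psi+\psi'=0$ and $\vartheta:=\p_n(\psi+\psi')>0$. Repeated integration by parts in $z$ gives
\[
(\mathcal B_+-\mathcal B_-)(u,u')=-k!\,i^{k+1}\omega^{1-k}\int_Z\frac{\hat\sigma(a_0\otimes p):(a_0'\otimes p')+\hat\rho\,a_0\cdot a_0'}{\vartheta^{k+1}}\,dS+O(\omega^{-k}).
\]
The left side is $O(\omega^{-\infty})$, and the leading amplitudes can be chosen freely on $Z$. So at each point of $Z$,
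\begin{equation}\label{e:born}
\hat\sigma(a_0\otimes p):(a_0'\otimes p')+\hat\rho\,a_0\cdot a_0'=0
\end{equation}
for all polarizations $a_0,a_0'$ allowed by the types of the two waves.

Take two $S$ waves, with $a_0=a_0'$ a unit vector orthogonal to $n$ and $\xi$ at the given point. If $s$ is the length of the tangential part of $\xi$, then \eqref{e:born} reads
\[
\hat\mu\Bigl(\sqrt{(c_{S,-}^{-2}-s^2)(c_{S,+}^{-2}-s^2)}-s^2\Bigr)+\hat\rho=0 .
\]
This holds for all small $s\ge0$, and the coefficient of $\hat\mu$ is strictly decreasing in $s$. Hence $\hat\mu=\hat\rho=0$ on $Z$. Two $P$ waves with $\xi=0$ and $a_0=a_0'=n$ then give $\hat\lambda=0$ on $Z$. So $m_+-m_-$ is divisible by $z^{k+1}$ near $Z$. By induction it vanishes to infinite order on $Z$, and $\tilde m$ is smooth near $x_0$.
\end{proof}

\end{document}
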